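\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}

\def \bs {\boldsymbol}
\def \R {\mathbb{R}}
\def \e {\mathbf{e}}
\def \x {\bs x}
\def \y {\bs y}
\def \z {\bs z}
\def \w {\bs w}
\def \bu {\bs u}
\def \bv {\bs v}
\def \Ker {\mathrm{Ker}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the fixed point theorem for computable performance
analysis of sparsity recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Tang and Nehorai that
identifies the reciprocal of a goodness measure of a sensing matrix with the
unique positive fixed point of a scalar function. A single rescaling shows
exactly where the function lies on or above the diagonal. Together with
concavity, this gives the existence, the uniqueness, and the value of the fixed
point at the same time. The proof needs no strong duality, maximum theorem, or
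perturbation argument. One clause of the original theorem, strict monotonicity,
is false for some matrices; we give a counterexample and a corrected statement.
All the other assertions are proved under the original hypotheses. We also
obtain a geometric rate of convergence for the fixed point iteration.
\end{abstract}

\begin{keywords}
compressive sensing, concave function, fixed point iteration, goodness measure,
sparsity recovery
\end{keywords}

\begin{AMS}
47H10, 90C25, 90C26, 94A12
\end{AMS}

\section{Introduction}\label{sec:intro}
In compressive sensing, a signal $\x\in\R^n$ with few non-zero components is
estimated from measurements
\begin{equation}\label{eqn:model}
  \y = A\x+\w,
\end{equation}
where $A\in\R^{m\times n}$ is known and $\w$ is noise. The accuracy of recovery
by $\ell_1$ minimization depends on $A$, and a designer needs guarantees that can
be evaluated for the particular matrix at hand.

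Tang and Nehorai \cite{TN11} obtained such guarantees by bounding the
$\ell_\infty$ norm of the error in terms of a goodness measure
$\omega_\diamond(Q,s)$, with $Q=A$ or $Q=A^TA$. The measure is defined by a
non-convex problem. Their main result \cite[Theorem 4.2]{TN11} lists eight
properties of a function $f_s=\max_i f_{s,i}$ that can be evaluated by convex
programming. The central one is that $1/\omega_\diamond(Q,s)$ is the only
positive fixed point of $f_s$. Their algorithms for computing the measure rest on
this theorem.

Our contributions are as follows. First and foremost, we give a short proof of
the theorem. The idea is to solve the inequality $f_{s,i}(\eta)\geq\eta$ before
considering the equation. This inequality is a feasibility question, and a
rescaling turns it into a linear inequality in $\eta$. The fixed point is the
right endpoint of the solution set, so it arrives with its value already known.
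Secondly, we correct the second property. The functions are asserted in
\cite{TN11} to be strictly increasing, but in general they are only
non-decreasing, and we determine exactly when $f_{s,i}$ is strictly increasing.
This is the only assertion that we weaken. Finally, we deduce that the fixed
point iteration converges geometrically.

The proof in \cite{TN11} takes a longer route. It obtains continuity from Berge's
maximum theorem, and it uses strong duality for monotonicity, concavity, and the
behavior at infinity. It then proves existence and uniqueness of the fixed
points, first for $f_{s,i}$ and then for $f_s$. The value of the fixed point is
found last, by contradiction, through an auxiliary fractional program, a
perturbation of an optimal vector, and two case distinctions. A subsequence
argument supplies the uniform estimates. Analogous results were given for
block-sparse signals \cite[Proposition 3]{TNblock} and for low-rank matrices
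\cite[Theorem 5]{TNrank}, the latter again by Berge's theorem and duality.

The closest earlier idea is the formula of Tang and Nehorai \cite{TN15} that
expresses $\omega_2(A,s)$ as the least of the values of $n$ convex programs. We
quote it from the account in \cite[Section IV]{KR17} and reprove it as
Proposition \ref{pro:min}. The formula itself says nothing about $f_{s,i}$ or
$f_s$; our step is the equivalence \eqref{eqn:key} that connects it to them. The
test vector $s\eta\e_i$ used below is taken from \cite{TN11}. Using concavity to
exclude a second fixed point is classical (see, \emph{e.g.}, \cite{Kennan}) and is
also done in \cite{TN11}. The monotonicity of $f(\eta)/\eta$ is a weak form of the
scalability property of Yates \cite{Yates}. None of our proofs relies on a result
from these papers.

Section \ref{sec:model} fixes the notation and defines the goodness measure.
Section \ref{sec:computation} states the theorem and discusses strict
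monotonicity and the iteration. We conclude in Section \ref{sec:conclusions}, and
the Appendix contains the proof of the theorem.

\section{Notations and Goodness Measures}\label{sec:model}
In this section, we recall the quantities introduced in \cite{TN11}. We write
$z_i$ for the $i$th component of $\z$ and $\e_1,\ldots,\e_n$ for the canonical
basis of $\R^n$. The function $\sgn$ takes the values $-1$, $0$, and $1$.
Throughout, $Q$ is any real matrix with $n$ columns, and $\|\cdot\|_\diamond$ is
any norm on the space containing those columns. Let
\[
  s_*=\min\{\|\z\|_1:\ Q\z=0,\ \|\z\|_\infty=1\},
\]
with $s_*=\infty$ if $\Ker(Q)=\{0\}$. As in \cite{TN11}, we fix $s\in(1,s_*)$.

\begin{definition}
The goodness measure of $Q$ at level $s$ is
\begin{equation}\label{eqn:omega}
  \omega=\omega_\diamond(Q,s)
  =\min\{\|Q\z\|_\diamond:\ \|\z\|_\infty=1,\ \|\z\|_1\leq s\}.
\end{equation}
\end{definition}

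By homogeneity, this is the minimum of $\|Q\z\|_\diamond/\|\z\|_\infty$ over
non-zero $\z$ with $\|\z\|_1/\|\z\|_\infty\leq s$. The feasible set in
\eqref{eqn:omega} is compact, and it avoids $\Ker(Q)$ because $s<s_*$. Hence
$\omega>0$.

The measure is of interest because it bounds recovery errors. For example, if
$\x$ in \eqref{eqn:model} is $k$-sparse and $\|\w\|_\diamond\leq\varepsilon$, then
the Basis Pursuit estimate $\hat\x$ satisfies
$\|\hat\x-\x\|_\infty\leq 2\varepsilon/\omega_\diamond(A,2k)$ whenever the
denominator is positive \cite[Theorem 3.4]{TN11}.

\section{Computation of $\omega_\diamond$}\label{sec:computation}
In this section, we characterize $1/\omega$ as a fixed point and describe the
consequences for its computation.

\subsection{The fixed point theorem}
For $i=1,\ldots,n$, let
\begin{equation}\label{eqn:omegai}
  \omega_i=\min\{\|Q\bu\|_\diamond:\ u_i=1,\ \|\bu\|_1\leq s\}.
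\end{equation}

\begin{proposition}\label{pro:min}
We have $\omega=\min_i\omega_i$. In particular, every $\omega_i$ is positive.
\end{proposition}

\begin{proof}
If $\bu$ is feasible in \eqref{eqn:omegai}, then $\|\bu\|_\infty\geq1$. So
$\bu/\|\bu\|_\infty$ is feasible in \eqref{eqn:omega}, and
$\|Q\bu\|_\diamond\geq\omega$. Conversely, a minimizer in \eqref{eqn:omega} or its
negative has a component equal to $1$, and is thus feasible in
\eqref{eqn:omegai} for some $i$.
\end{proof}

For $\eta\geq0$, consider the compact, convex, symmetric set
\[
  C(\eta)=\{\z:\ \|Q\z\|_\diamond\leq1,\ \|\z\|_1\leq s\eta\}.
\]
The functions of Tang and Nehorai are
\[
  f_{s,i}(\eta)=\max_{\z\in C(\eta)}z_i,\qquad
  f_s(\eta)=\max_{\z\in C(\eta)}\|\z\|_\infty=\max_i f_{s,i}(\eta).
\]
The following is \cite[Theorem 4.2]{TN11}, with the original numbering of the
properties and with 2) corrected. Its proof is in Appendix \ref{app:main}.

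\begin{theorem}\label{thm:main}
Let $1<s<s_*$, and let $f$ be any one of the functions
$f_{s,1},\ldots,f_{s,n},f_s$ on $[0,\infty)$.
\begin{enumerate}
\item $f$ is continuous.
\item $f$ is non-decreasing. The function $f_{s,i}$ is strictly increasing if and
only if some $\bv\in\Ker(Q)$ has $v_i\neq0$. If this holds for every $i$, then
$f_s$ is strictly increasing.
\item Each $f_{s,i}$ is concave.
\item $f(0)=0$, and $f(\eta)=s\eta>\eta$ for all small $\eta>0$. For some
$\rho<1$, we have $f(\eta)<\rho\eta$ for all large $\eta$.
\item $f$ has exactly one positive fixed point $\eta_f$. If we denote it by
$\eta_i^*$ for $f_{s,i}$ and by $\eta^*$ for $f_s$, then
$\eta^*=\max_i\eta_i^*$.
\item $\eta^*=1/\omega_\diamond(Q,s)$, and $\eta_i^*=1/\omega_i$.
\item $f(\eta)>\eta$ for $0<\eta<\eta_f$, and $f(\eta)<\eta$ for $\eta>\eta_f$.
\item For each $\epsilon>0$, there are $\rho_1(\epsilon)>1$ and
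$\rho_2(\epsilon)<1$ such that $f(\eta)>\rho_1(\epsilon)\eta$ for
$0<\eta\leq(1-\epsilon)\eta_f$, and $f(\eta)<\rho_2(\epsilon)\eta$ for
$\eta>(1+\epsilon)\eta_f$.
\end{enumerate}
\end{theorem}

\subsection{Strict monotonicity}
Without a condition on $Q$, strict monotonicity fails both for $f_{s,i}$ and for
$f_s$. Let $\|\cdot\|_\diamond$ be any $\ell_p$ norm, and take
\[
  Q=A=\begin{bmatrix}1&0&0\\0&2&2\end{bmatrix},\qquad s=\frac32<2=s_*.
\]
Suppose $2/3\leq\eta\leq1$. Then $\e_1\in C(\eta)$, while every $\z\in C(\eta)$
satisfies $|z_1|\leq1$ and
\[
  2\max(|z_2|,|z_3|)=|z_2+z_3|+|z_2-z_3|\leq\frac12+\frac32=2.
\]
Thus $f_{s,1}=f_s=1$ on $[2/3,1]$. The argument in \cite{TN11} needs
$\e_i\neq Q^T\bs\lambda$ for a dual optimal $\bs\lambda$, which can fail when
$\e_i$ lies in the row space of $Q$.

The condition in 2) is mild: it says that the $i$th column is a linear
combination of the others. When $m<n$, it holds for every $i$ if any $m$ columns
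of $A$ are independent, as is almost surely the case for a Gaussian matrix. This
covers both $Q=A$ and $Q=A^TA$, since they have the same kernel.

\subsection{Fixed point iteration}
The iteration $\eta_{t+1}=f_s(\eta_t)$ proposed in \cite{TN11} converges whether
or not $f_s$ is strictly increasing. Put
\begin{equation}\label{eqn:a}
  q=\max_i\|Q\e_i\|_\diamond\geq\omega,\qquad a=\frac1{sq}.
\end{equation}
The next statement is proved in Appendix \ref{app:rate}.

\begin{corollary}\label{cor:rate}
Let $\eta_0>0$. Then $\eta_{t+1}=s\eta_t$ while $\eta_t<a$, and from the first
$t$ with $\eta_t\geq a$ onward,
\[
  |\eta_{t+1}-\eta^*|\leq\theta\,|\eta_t-\eta^*|,\qquad
  \theta=\frac{s(q-\omega)}{sq-\omega}\in[0,1).
\]
\end{corollary}

\section{Conclusions}\label{sec:conclusions}
We derived the fixed point theorem of Tang and Nehorai from two facts: each
$f_{s,i}$ is concave with initial slope $s$, and $f_{s,i}(\eta)\geq\eta$ exactly
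when $\eta\omega_i\leq1$. The same facts give a geometric rate for the iteration.
Strict monotonicity requires an additional condition on the matrix, but none of
the other conclusions depends on it.

\section{Appendix: Proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}
\begin{proof}
\emph{Step 1: the shape of the functions.}
The sets $C(\eta)$ grow with $\eta$, and the triangle inequality gives
\[
  tC(\xi)+(1-t)C(\eta)\subseteq C(t\xi+(1-t)\eta),\qquad 0\leq t\leq1.
\]
Hence $f_{s,i}$ is non-decreasing and concave. Every $\z\in C(\eta)$ has
$z_i\leq s\eta$, and $s\eta\e_i\in C(\eta)$ when $\eta\leq a$, with $a$ as in
\eqref{eqn:a}. Therefore
\begin{equation}\label{eqn:initial}
  f_{s,i}(\eta)=f_s(\eta)=s\eta\qquad\text{for }0\leq\eta\leq a.
\end{equation}
It follows that all chords of $f_{s,i}$ have slopes in $[0,s]$. So each $f_{s,i}$
is $s$-Lipschitz, and so is their maximum $f_s$. This proves 1), 3), and the first
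sentences of 2) and 4).

\emph{Step 2: the fixed points.}
For $\eta>0$,
\begin{equation}\label{eqn:key}
  f_{s,i}(\eta)\geq\eta
  \quad\Longleftrightarrow\quad
  z_i=\eta\ \text{ for some }\z\in C(\eta)
  \quad\Longleftrightarrow\quad
  \eta\,\omega_i\leq1.
\end{equation}
The first equivalence holds because a point of $C(\eta)$ stays in $C(\eta)$ when
shrunk toward the origin. For the second, substitute $\z=\eta\bu$: the conditions
become $u_i=1$, $\|\bu\|_1\leq s$, and $\eta\|Q\bu\|_\diamond\leq1$.

Thus the continuous function $f_{s,i}(\eta)-\eta$ is non-negative up to
$1/\omega_i$ and negative afterward, so it vanishes at $1/\omega_i$. It is
concave, and positive for small $\eta>0$ by \eqref{eqn:initial}, so it is positive
on all of $(0,1/\omega_i)$. In other words,
\[
  \sgn\big(f_{s,i}(\eta)-\eta\big)=\sgn(1/\omega_i-\eta),\qquad\eta>0.
\]
Take the maximum over $i$. Since $\sgn$ is non-decreasing, Proposition
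\ref{pro:min} gives
\[
  \sgn\big(f_s(\eta)-\eta\big)=\sgn(1/\omega-\eta),\qquad\eta>0.
\]
These two identities prove 5), 6), and 7).

\emph{Step 3: the uniform bounds.}
The ratio $r(\eta)=f(\eta)/\eta$ is non-increasing. For $f=f_{s,i}$ this follows
from concavity and $f_{s,i}(0)=0$, and it passes to the maximum $f_s$. By 7), we
can choose $\rho_1(\epsilon)$ and $\rho_2(\epsilon)$ with
\[
  r\big((1+\epsilon)\eta_f\big)<\rho_2(\epsilon)<1
  <\rho_1(\epsilon)<r\big((1-\epsilon)\eta_f\big).
\]
(For $\epsilon\geq1$, the assertion about $\rho_1$ is vacuous and the last
inequality is omitted.) This proves 8), and $\rho=\rho_2(1)$ completes 4).

\emph{Step 4: strictness.}
Suppose $Q\bv=0$ and $v_i\neq0$. Then
$f_{s,i}(\eta)\geq s\eta|v_i|/\|\bv\|_1$, so $f_{s,i}$ is unbounded. A
non-decreasing concave function that repeats a value is constant from there on,
so $f_{s,i}$ is strictly increasing. If this holds for every $i$, the finite
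maximum $f_s$ is strictly increasing too.

If there is no such $\bv$, then $z_i$ is a linear function of $Q\z$. It therefore
attains a maximum subject to $\|Q\z\|_\diamond\leq1$, since the unit ball of the
range of $Q$ is compact. Once $\eta$ is large enough for $C(\eta)$ to contain a
maximizer, $f_{s,i}$ is constant. This completes 2).
\end{proof}

\subsection{Proof of Corollary \ref{cor:rate}}\label{app:rate}
\begin{proof}
The first assertion is \eqref{eqn:initial}. By monotonicity, $f_s$ maps
$[a,\infty)$ into itself. Note that $a<sa=1/q\leq\eta^*$. Let $L$ be the affine
function with $L(a)=sa$ and $L(\eta^*)=\eta^*$; its slope is $\theta$, which thus
lies in $[0,1)$.

Each $f_{s,i}-L$ is concave, zero at $a$, and non-positive at $\eta^*$, hence
non-positive beyond $\eta^*$. For an index with $\eta_i^*=\eta^*$, it is zero at
both $a$ and $\eta^*$, hence non-negative between them. Since $f_s$ is
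non-decreasing, we obtain
\[
  L\leq f_s\leq\eta^*\ \text{ on }[a,\eta^*],\qquad
  \eta^*\leq f_s\leq L\ \text{ on }[\eta^*,\infty).
\]
So $|f_s(\eta)-\eta^*|\leq|L(\eta)-\eta^*|=\theta|\eta-\eta^*|$ for all
$\eta\geq a$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Kennan}
{\sc J.~Kennan}, {\em Uniqueness of positive fixed points for increasing concave
functions on $\R^n$: An elementary result}, Rev. Econom. Dynam., 4 (2001),
pp.~893--899.

\bibitem{KR17}
{\sc A.~Kotwal and A.~Rajwade}, {\em Optimizing matrices for compressed sensing
using existing goodness measures: Negative results, and an alternative},
arXiv:1707.03355, 2017.

\bibitem{TNrank}
{\sc G.~Tang and A.~Nehorai}, {\em The stability of low-rank matrix
reconstruction: A constrained singular value view}, arXiv:1006.4088.

\bibitem{TN11}
{\sc G.~Tang and A.~Nehorai}, {\em Verifiable and computable performance analysis
of sparsity recovery}, arXiv:1102.4868, 2011.

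\bibitem{TNblock}
{\sc G.~Tang and A.~Nehorai}, {\em Fixed point theory and semidefinite programming
for computable performance analysis of block-sparsity recovery},
arXiv:1110.1078, 2011.

\bibitem{TN15}
{\sc G.~Tang and A.~Nehorai}, {\em Computable performance bounds on sparse
recovery}, IEEE Trans. Signal Process., 63 (2015), pp.~132--141.

\bibitem{Yates}
{\sc R.~D. Yates}, {\em A framework for uplink power control in cellular radio
systems}, IEEE J. Sel. Areas Commun., 13 (1995), pp.~1341--1347.

\end{thebibliography}
\end{document}
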